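\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}

\title[The integral Hilbert property for cubic surfaces]{An elementary proof of the integral Hilbert property for affine smooth cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. We give a short proof of Coccia's theorem that the $S$-integral points on the complement of a smooth plane section in a smooth cubic surface are not thin, once the ground field and $S$ are large enough. The deepest arithmetic input is Dirichlet's unit theorem: neither Siegel's theorem nor Hilbert's irreducibility theorem is used. We also recover his results on the integer solutions of $x^3+y^3+z^3=1$ and on the complement of a smooth plane cubic.

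\section{Introduction}

We start with the notion of thin set, for which we refer to \cite[Ch.~3]{Se}. Let $X$ be a normal geometrically irreducible variety over a number field $K$. A \emph{cover} of $X$ is a dominant rational map $\pi\colon Y\to X$ of finite degree, defined over $K$, with $Y$ irreducible. A point of $X(K)$ \emph{lifts} to $Y$ if it lies in $\pi(Y(K))$. The letter $S$ denotes a finite set of places of $K$ including the archimedean ones, and $\OO_S$ is the ring of $S$-integers.

\begin{definition}
A set $\Omega\subseteq X(K)$ is \emph{thin} if there are finitely many covers of degree $\ge2$ such that the points of $\Omega$ lifting to none of them are not Zariski dense in $X$. When $X(\OO_S)$ is not thin, $X$ is said to have the \emph{integral Hilbert property} (IHP).
\end{definition}

\begin{rem}\label{reduction}
It is enough to test thinness on finite morphisms $Y\to X$ with $Y$ normal and geometrically irreducible. Indeed, replacing $Y$ by the normalization of $X$ in $K(Y)$ alters $\pi(Y(K))$ only within a proper closed subset, and a normal irreducible variety which is not geometrically irreducible has no rational points.
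\end{rem}

Hilbert's irreducibility theorem is the IHP for $\A^1$. Corvaja and Zannier \cite{CZ} asked whether the IHP holds for every smooth simply connected variety with Zariski dense integral points. They have since shown that one must be allowed to enlarge the ring $\OO_S$ \cite{CZ2}. For cubic surfaces, potential density is due to Beukers \cite{B2} and Hassett--Tschinkel \cite{HT}, and Coccia settled the question as follows.

\begin{thm}[\cite{C1}]\label{main}
Let $H$ be a smooth plane section of a smooth cubic surface $\widetilde F\subset\PP^3$, both defined over a number field $k$, and put $F=\widetilde F\setminus H$. For some finite extension $K/k$ and some finite set $S$ of places of $K$, the set $F(\OO_S)$ is Zariski dense and not thin.
\end{thm}

Our purpose is to give a simpler proof of this theorem. The original one adapts to conics the double fibration method of \cite{CZ}, and so do its generalizations by Coccia \cite{C2} and Alessandr\`i--Loughran \cite{AL}. These proofs apply Siegel's theorem on integral points to the covers of the conics. They also need a non-thin set of conics with infinitely many integral points, a study of how the branch points of one fibration move on the fibers of the other, and the simple connectedness of $F$ with a further curve removed.

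None of these ingredients is needed here. We use the three conic fibrations attached to three coplanar lines. Each general integral point $P$ starts a sequence of integral points, of Pell type, on each of its three conics. A direct argument with power series shows that if a positive proportion of a suitable subsequence lifts to a cover, then an isogeny of the conic lifts, over $K$. This is impossible if $P$ does not lift, and it is also impossible if the cover ramifies along the conic. So we can move $P$ out of the image of one more cover without entering the images of those already avoided, and the theorem follows by induction.

The closest model for this induction is Demeio's proof of the Hilbert property for rational points on surfaces with several elliptic fibrations \cite[\S4]{D}. Discarding covers by means of one fibration at a time is his idea, and so is the use of the Stein factorization in Lemma~\ref{ramified}. On each fiber he relies on the theorems of Faltings and Mordell--Weil and on a lemma about cosets from \cite{CZ}. For us the single elementary Proposition~\ref{lift} does the work of all three. Its antecedents are described in Section~\ref{points}.

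In some cases the argument needs no enlargement of the ground ring. For instance, it gives Coccia's refinement of the Zariski density implicit in Lehmer's work \cite{L}.

\begin{thm}[\cite{C1}]\label{fermat}
The solutions in $\Z^3$ of $x^3+y^3+z^3=1$ are not a thin subset of this surface.
\end{thm}

Theorem~\ref{main} is proved in Sections~\ref{points} and~\ref{proof}, and Theorem~\ref{fermat} in Section~\ref{secfermat}. The final section contains the application to the complement of a smooth plane cubic.

\section{Some results on integral points of conics}\label{points}

A \emph{toric conic} is the affine part $C\subset\A^3$ of a smooth plane conic having two distinct points at infinity. Suppose that $C$ is defined over $K$, and let $K_C$ be the field of definition of either point at infinity, so that $[K_C:K]\le2$. Given $P\in C(K)$, let $u$ be the function with a simple zero at one point at infinity, a simple pole at the other, no further zeros or poles, and $u(P)=1$. It is an isomorphism $C\to\Gm$ defined over $K_C$. For $e\ge1$ we write $[e]\colon C\to C$ for the finite \'etale map given by $u\mapsto u^e$. It fixes $P$.

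A \emph{Pell sequence} starting at $P$ is a sequence of points $P_n\in C(K)$, $n\ge0$, with $u(P_n)=\eta^n$, where $\eta\in\OO_{K_C}^*$ has infinite order. Its terms are distinct, $P_0=P$, and $[e]P_n=P_{en}$. The following lemma is classical; compare \cite[\S5]{HT}.

\begin{lem}\label{pell}
Assume either that $K_C=K$ and $\OO_K^*$ is infinite, or that $\OO_{K_C}^*$ has larger rank than $\OO_K^*$. Then every $P\in C(\OO_S)$ starts a Pell sequence contained in $C(\OO_S)$.
\end{lem}

\begin{proof}
If $K_C=K$, then $u(C(K))=K^*$. Otherwise the Galois conjugate of $u$ is $1/u$, so $u(C(K))$ is the kernel of the norm $K_C^*\to K^*$. In both cases the group $u(C(K))$ contains a unit $\eta$ of infinite order. The coordinates on $C$ are Laurent polynomials in $u$; let $N$ be a common denominator of their coefficients. After replacing $\eta$ by a power, we have $\eta\equiv1\pmod N$. The coordinates of $P_n=u^{-1}(\eta^n)$ then differ from those of $P$ by algebraic integers.
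\end{proof}

We now ask when the terms of a Pell sequence can lift to a cover. Results of this kind are well known. They are usually drawn from Siegel's theorem \cite{De,SS}, while Zannier \cite{Z} has another approach, through cyclotomic fields and congruences. The weak form that we need yields to a much older device: cancel the principal part of a Puiseux series, so as to obtain an integer which tends to zero. This goes back to Runge, Hilbert and D\"orge (see \cite{Do,VGR}), and is akin to Pisot's treatment of perfect powers in recurrences with a dominant root.

We use Puiseux's theorem in the following form. A monic polynomial of degree $d$, whose coefficients are meromorphic germs at $u=0$, splits into linear factors over the meromorphic germs at $w=0$ after the substitution $u=w^e$, whenever $d!\mid e$. The same holds at $\infty$.

Call a set of non-negative integers \emph{large} if its upper density is positive. If a finite union of sets is large, then one of them is large.

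\begin{lem}\label{laurent}
Let $E$ be a number field and let $\eta\in\OO_E^*$ have infinite order. Let $G\in E[u,u^{-1}][y]$ be monic of degree $d$ in $y$, and let $e$ be a positive multiple of $d!$. Suppose that for each $n$ in a large set $A$ we are given $y_n\in E$ with $G(\eta^{en},y_n)=0$. Then there is $f\in E[w,w^{-1}]$ such that $y_n=f(\eta^n)$ for all $n$ in a large subset of $A$.
\end{lem}

\begin{proof}
Rescaling $y$, we may assume that $G$ has coefficients in $\OO_E$, so that $y_n\in\OO_E$. Let $\Sigma$ be the set of embeddings $\sigma\colon E\to\CC$ with $|\sigma\eta|\ne1$. It is non-empty, since $\eta$ is an algebraic integer and not a root of unity. For $\sigma\notin\Sigma$ the numbers $\sigma y_n$ are bounded, being roots of monic polynomials with bounded coefficients. For $\sigma\in\Sigma$ the sequence $\sigma\eta^n$ tends to a point $w_\sigma\in\{0,\infty\}$. By Puiseux's theorem, after passing to a large subset of $A$, we have
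\[
\sigma y_n=f_\sigma(\sigma\eta^n)\qquad(n\in A,\ \sigma\in\Sigma),
\]
where $f_\sigma(w)=\sum_{l\in\Z}c_{\sigma,l}w^l$ is meromorphic at $w_\sigma$. Let $m\ge0$ bound the orders of the poles of these germs.

Since $A$ is large, there is $M$ such that infinitely many intervals $[n,n+M)$ contain at least $2m+2$ elements of $A$. So there are integers $0\le h_0<\dots<h_{2m+1}<M$ and an infinite set $I$ such that $n+h_j\in A$ for all $j$ and all $n\in I$. Solving $2m+1$ homogeneous linear equations in $2m+2$ unknowns, we find a non-zero polynomial
\[
a(T)=\sum_j a_jT^{h_j}\in\OO_E[T]\qquad\text{with}\qquad a(\eta^l)=0\quad\text{for }|l|\le m.
\]
For $n\in I$ put $b_n=\sum_j a_jy_{n+h_j}\in\OO_E$. If $\sigma\notin\Sigma$, then $\sigma b_n$ is bounded. If $\sigma\in\Sigma$, then
\[
\sigma b_n=\varphi_\sigma(\sigma\eta^n),\qquad\text{where}\quad
\varphi_\sigma(w)=\sum_l c_{\sigma,l}\,\sigma\bigl(a(\eta^l)\bigr)\,w^l .
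\]
By the choice of $a$, the function $\varphi_\sigma$ is holomorphic at $w_\sigma$ and vanishes there. Hence the rational integer $N_{E/\Q}(b_n)$ tends to $0$, and $b_n=0$ for all but finitely many $n\in I$.

Fix $\sigma\in\Sigma$. The zeros of $\varphi_\sigma$ accumulate at $w_\sigma$, so $\varphi_\sigma=0$. As $a(\eta^l)\ne0$ for all but finitely many $l$, the series $f_\sigma$ is a Laurent polynomial. It maps infinitely many elements of $\sigma E$ into $\sigma E$, so by interpolation its coefficients lie in $\sigma E$. We take $f=\sigma^{-1}f_\sigma$.
\end{proof}

\begin{prop}\label{lift}
Let $F\subset\A^3$ be a closed subvariety and $\pi\colon Y\to F$ a finite morphism, both over $K$. Let $(P_n)$ be a Pell sequence on a toric conic $C\subset F$. For every sufficiently divisible $e\ge1$ the following holds: if $P_{en}$ lifts to $Y$ for a large set of $n$, then there is a $K$-morphism $s\colon C\to Y$ with $\pi\circ s=[e]$. In particular, $P_0$ then lifts to $Y$.
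\end{prop}

\begin{proof}
Embed $Y$ as a closed subvariety of some $\A^r$. Each coordinate function on $Y$ satisfies a monic equation over $K[F]$. Let $d$ bound the degrees of these equations, and let $d!\mid e$. On $C$ their coefficients become elements of $K_C[u,u^{-1}]$.

For $n$ in the given large set, choose $Q_n\in Y(K)$ above $P_{en}$. Applying Lemma~\ref{laurent} with $E=K_C$ to each coordinate of $Q_n$ in turn, we get a $K_C$-morphism $s\colon C\to\A^r$ such that $s(P_n)=Q_n$ for infinitely many $n$. These points $P_n$ are Zariski dense in $C$. Therefore $s$ takes values in $Y$, satisfies $\pi\circ s=[e]$, and agrees with its conjugates over $K$. Finally, $s(P_0)$ is a $K$-point above $P_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We fix an embedding of $\bar k$ in $\CC$, and choose coordinates over $k$ in which $H$ lies in the plane at infinity. Thus $F\subset\A^3$ and $F(\OO_S)=F\cap\OO_S^3$. The choice of coordinates affects integrality at only finitely many places, which we shall include in $S$.

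\subsection{Three fibrations and the density of $S$-integral points}

We need some classical facts on smooth complex cubic surfaces; see \cite[V.4]{H} and \cite[\S7]{R}. The surface $\widetilde F$ is a blow-up of $\PP^2$, hence simply connected, and it contains three distinct coplanar lines $L_1,L_2,L_3$. The planes through $L_i$ cut out residual conics, all but finitely many of them smooth, and these are the fibers of a morphism $\lambda_i\colon\widetilde F\to\PP^1$. The class of a fiber is $\Phi_i=H-L_i$. From $L_1+L_2+L_3\sim H$, $H^2=3$ and $H\cdot L_i=L_i\cdot L_j=1$ for $i\ne j$, we get
\[
\Phi_i\cdot H=2,\qquad \Phi_i\cdot\Phi_j=2\quad(i\ne j),\qquad \Phi_1+\Phi_2+\Phi_3\sim2H .
\]
From now on, by a fiber we mean its part in $F$. Since $H$ is smooth, irreducible and ample, the three relations give respectively:
\begin{enumerate}
\item[(a)] all but finitely many fibers of $\lambda_i$ are toric conics;
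\item[(b)] on such a fiber, $\lambda_j$ is non-constant for $j\ne i$;
\item[(c)] on every irreducible curve in $F$, some $\lambda_i$ is non-constant.
\end{enumerate}

\begin{definition}
Suppose that the three lines are defined over $K$. A non-empty set $\Omega\subseteq F(K)$ is \emph{stable} if, for all $P\in\Omega$ and $i\in\{1,2,3\}$, the fiber of $\lambda_i$ through $P$ is a toric conic carrying a Pell sequence which starts at $P$ and has all but finitely many terms in $\Omega$.
\end{definition}

A stable set is Zariski dense. Indeed, it has infinitely many points on a toric fiber of $\lambda_1$. By (b) they lie on infinitely many fibers of $\lambda_2$, and each of these is contained in the closure of $\Omega$.

\begin{lem}\label{exists}
For suitable $K$ and $S$, the set $F(\OO_S)$ contains a stable set.
\end{lem}

\begin{proof}
By (a), the points whose three fibers are toric conics form a dense open set $U\subseteq F$. Choose a totally imaginary field $K\supseteq k$, of degree $2r\ge4$ over $\Q$, over which the three lines and a point of $U$ are defined. Choose $S$ so that this point is $S$-integral, and let $\Omega=U\cap F(\OO_S)$. By Dirichlet's theorem the units of $K$ have rank $r-1\ge1$, and those of any quadratic extension have rank $2r-1$. So Lemma~\ref{pell} applies to every toric conic over $K$. By (b), the resulting Pell sequence on a fiber through a point of $\Omega$ has only finitely many terms outside $U$.
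\end{proof}

\subsection{Topology of $F$ and ramification of its covers}

\begin{lem}\label{simply}
The surface $F(\CC)$ is simply connected.
\end{lem}

\begin{proof}
A loop in $F$ bounds a disc in $\widetilde F$, which we may take transverse to $H$. So the fundamental group of $F$ is generated by conjugates of small loops around $H$, and these loops are all conjugate because $H$ is smooth and connected. The line $L_1$ meets $H$ transversally in one point, so one such loop lies in $L_1\setminus H\cong\CC$, where it is contractible.
\end{proof}

\begin{lem}\label{ramified}
Let $\pi\colon Y\to F$ be a finite cover of degree $\ge2$, with $Y$ normal and geometrically irreducible. There is an index $i$ such that, for all but finitely many fibers $C$ of $\lambda_i$, no finite \'etale map $C\to C$ has the form $\pi\circ s$ with $s\colon C\to Y$ a morphism.
\end{lem}

\begin{proof}
We work over $\CC$. The singular locus of $Y$ is finite, and $F$ stays simply connected when its image is removed. As $\deg\pi\ge2$, the Jacobian determinant of $\pi$ must vanish somewhere on the smooth locus of $Y$, hence along a curve. Let $R\subset Y$ be the closure of a component of this curve. Since $\pi$ is finite, (c) gives an index $i$ such that $\rho=\lambda_i\circ\pi$ is non-constant on $R$.

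Let $B$ be the smooth projective curve whose function field is the algebraic closure of $\CC(\rho)$ in $\CC(Y)$. As $Y$ is normal, $\rho$ factors as $Y\to B\to\PP^1$, and all but finitely many fibers of $Y\to B$ are irreducible. The curve $R$ dominates $B$, so it meets all but finitely many of them. Together with generic smoothness, this shows that for all but finitely many $t\in\PP^1$:
\begin{itemize}
\item every irreducible component of $\rho^{-1}(t)$ meets $R$;
\item at every point of $\rho^{-1}(t)$, the surface $Y$ is smooth and $d\rho\ne0$.
\end{itemize}
Let $C$ be a toric fiber above such a $t$, and suppose that $\pi\circ s\colon C\to C$ is finite. Then $s$ is finite, so $s(C)$ is a component of $\rho^{-1}(t)$ and contains a point $y=s(x)$ of $R$. The kernel of $d\pi_y$ is non-zero and lies in the line $\ker d\rho_y$, so it equals that line. The image of $ds_x$ lies in the same line, because $\rho\circ s$ is constant. Hence $d(\pi\circ s)_x=0$, and $\pi\circ s$ is not \'etale.
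\end{proof}

\subsection{The IHP}

In view of Lemma~\ref{exists}, the next proposition completes the proof of Theorem~\ref{main}.

\begin{prop}\label{notthin}
A stable set $\Omega$ is not thin.
\end{prop}

\begin{proof}
Let $\pi_j\colon Y_j\to F$, $1\le j\le N$, be covers of degree $\ge2$ as in Remark~\ref{reduction}. Let $\Omega_j$ consist of the points of $\Omega$ lifting to none of $Y_1,\dots,Y_j$. We show by induction that $\Omega_j$ is Zariski dense. This is already known for $\Omega_0=\Omega$.

Apply Lemma~\ref{ramified} to $Y_j$, obtaining a fibration $\lambda_i$ and finitely many exceptional fibers. Take $P\in\Omega_{j-1}$ outside these fibers. Let $C$ be the fiber of $\lambda_i$ through $P$, and let $(P_n)$ be the Pell sequence on $C$ provided by stability. Choose $e$ so that Proposition~\ref{lift} applies to each of $Y_1,\dots,Y_j$.

For no $h\le j$ is there a $K$-morphism $s\colon C\to Y_h$ with $\pi_h\circ s=[e]$. For $h<j$ this is because $P$ does not lift to $Y_h$, and for $h=j$ it is Lemma~\ref{ramified}. By Proposition~\ref{lift}, the integers $n$ for which $P_{en}$ lifts to one of $Y_1,\dots,Y_j$ have density zero. So $\Omega_j$ contains infinitely many points of $C$, and its closure contains $P$. By induction such points $P$ are Zariski dense in $F$, and therefore so is $\Omega_j$.
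\end{proof}

\section{Proof of Theorem \ref{fermat}}\label{secfermat}

Let $K=\Q$ and let $F$ be the surface $x^3+y^3+z^3=1$. By Proposition~\ref{notthin}, we only have to find a stable set in $F(\Z)$. The plane $x+y+z=1$ meets $F$ in three rational lines, with fibrations
\[
\lambda_1=\frac{1-x}{y+z},\qquad\lambda_2=\frac{1-y}{x+z},\qquad\lambda_3=\frac{1-z}{x+y}.
\]
They are permuted by the symmetries of $F$, so we compute with $\lambda_3$. In the coordinates $p=x+y$, $q=x-y$, the fiber $\lambda_3=t$ is
\[
3q^2=(4t^3-1)p^2-12t^2p+12t .
\]
The right-hand side has discriminant $48t(1-t^3)$. So for $t$ in
\[
T=\{t\in\Q:\ 4t^3>1,\ t\ne1\}
\]
the fiber is a toric conic with real points at infinity. At these points $p\ne0$ and $t=-z/p$. By Euler's case of Fermat's last theorem, the only rational points of $H\colon x^3+y^3+z^3=0$ are $[1:-1:0]$, $[1:0:-1]$ and $[0:1:-1]$, and they have $p=0$ or $-z/p=1$. Thus for $t\in T$ the field $K_C$ of the fiber is real quadratic, and Lemma~\ref{pell} applies.

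We claim that
\[
\Omega=\{P\in F(\Z):\ \lambda_1(P),\lambda_2(P),\lambda_3(P)\in T\}
\]
is stable. It contains $(9,10,-12)$, where the three values are $4$, $3$ and $13/19$. Let $P\in\Omega$, and let $(P_n)$ be an integral Pell sequence starting at $P$ on its fiber for $\lambda_i$. We must check that, for $j\ne i$, all but finitely many of the values $\lambda_j(P_n)$ lie in $T$. By symmetry we may take $j=3$.

The unit $\eta$ is real and different from $\pm1$, so $P_n$ converges in $\widetilde F(\mathbb R)$ to a point $Q=[x:y:z]$ of $H$, of degree $2$ over $\Q$. The points of $H$ with $x=\pm y$ have degree $1$ or $3$, so $pq\ne0$ at $Q$. Consequently
\[
4\lambda_3(Q)^3-1=\frac{4(x^3+y^3)}{p^3}-1=\frac{3q^2}{p^2}>0 .
\]
By continuity, $\lambda_3(P_n)$ is finite and satisfies $4\lambda_3(P_n)^3>1$ for all but finitely many $n$. By (b), it equals $1$ only finitely often. This proves the claim, and with it Theorem~\ref{fermat}.\qed

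\section{The weak IHP for the complement of a smooth plane cubic}

A variety $X$ has the \emph{weak IHP} if, for any finitely many covers each ramified over some divisor of $X$, the points of $X(\OO_S)$ lifting to none of them are Zariski dense. For completeness we include Coccia's deduction of the following result from Theorem~\ref{main}. It strengthens the density theorem of Beukers \cite{B1}.

\begin{thm}[\cite{C1}]
Let $D\subset\PP^2$ be a smooth cubic over a number field. Then $X=\PP^2\setminus D$ has the weak IHP for suitable $K$ and $S$.
\end{thm}

\begin{proof}
Let $g$ be a cubic form with algebraic integer coefficients defining $D$. The surface $F\colon g(x,y,z)=1$ satisfies the hypotheses of Theorem~\ref{main}, and we take $K$ and $S$ from that theorem. The projection $\theta\colon F\to X$ is finite \'etale and sends $F(\OO_S)$ into $X(\OO_S)$.

Let $Y_j\to X$ be finitely many ramified covers, which we may assume finite and normal. Each irreducible component of $F\times_XY_j$ is a cover of $F$. None has degree $1$, since otherwise $K(Y_j)$ would embed in $K(F)$ over $K(X)$ and would be unramified over every divisor of $X$. So the points $P\in F(\OO_S)$ lifting to none of these components are Zariski dense. Their images $\theta(P)$ are Zariski dense in $X$ and lift to no $Y_j$.
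\end{proof}

\end{document}
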